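# A short proof of the vertex-cover lower bound for query-based subgraph detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huleihel's core reduction theorem says that a planted graph cannot be detected by non-adaptive edge queries if two conditions hold: the subgraph induced on a vertex cover is undetectable, and an explicit sum $\Lambda$ tends to zero. We give a one-page proof of the full theorem. Once the position of the cover is fixed, the likelihood ratio is a normalized permanent. Jensen's inequality replaces the entries of the matrix by their conditional means, which are all at least one, and the AM–GM inequality bounds the resulting permanent. This proves a stronger statement: for every $n$, the Kullback–Leibler divergence between the full planted model and the core model is at most $\Lambda$.

## 1. The theorem and what is new

### The model

Let $0<q<1$, and let $Q\subseteq\binom{[n]}2$ be a set of queried pairs. For a graph $F$ with at most $n$ vertices, form the union of $G(n,q)$ with an independent, uniformly random copy of $F$ in $K_n$. Let $Y_e$ indicate whether the pair $e$ is an edge of this union. Write $P_F$ for the law of the answers $(Y_e)_{e\in Q}$, and $P_0$ for their law when nothing is planted.

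The smallest possible sum of the two error probabilities in testing $P_0$ against $P_\Gamma$ is $1-d_{\rm TV}(P_\Gamma,P_0)$. *Weak detection is impossible* under a query budget if this risk tends to $1$, uniformly over all $Q$ within the budget. *Strong detection is impossible* if the risk stays uniformly bounded away from $0$.

Let $U$ be a vertex cover of $\Gamma$, and put

$$
H=\Gamma[U],\qquad W=V(\Gamma)\setminus U,\qquad m=n-|U|,\qquad c=q^{-1}-1.
$$

The graph $H$ is called the *core*. Each $w\in W$ has its neighbourhood $N(w)$ inside $U$. Let $t_i$ be the number of pairs in $Q$ that contain $i$, and write $(t)_r=t(t-1)\cdots(t-r+1)$. Define

$$
\Theta_r=\sum_{w,w'\in W}\binom{|N(w)\cap N(w')|}{r},\qquad
\zeta_r=\sum_{i=1}^n\frac{(t_i)_r}{(n)_r},\qquad
\Lambda(Q)=\frac1{m^2}\sum_{r=1}^{|U|}c^r\,\Theta_r\,\zeta_r .
$$

If $m=0$, then $\Gamma=H$, and we set $\Lambda=0$.

### The known result

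**Theorem A** (Huleihel [1, Theorem 2]). *Fix $q\in(0,1)$. Let $\Gamma_n$ be graphs on at most $n$ vertices, with vertex covers $U_n$ and cores $H_n$. Let $\mathsf Q_n$ be query budgets. If*

$$
\sup_{|Q|\le \mathsf Q_n}d_{\rm TV}(P_{H_n},P_0)\to0
\qquad\text{and}\qquad
\sup_{|Q|\le \mathsf Q_n}\Lambda(Q)\to0,
$$

*then weak detection of $\Gamma_n$ is impossible with $\mathsf Q_n$ non-adaptive queries.*

This is the main structural theorem of [1]. It gives that paper's lower bounds for star forests, paths, bounded-degree trees, unions of triangles, bounded-cover graphs, cliques with pendant leaves, and bicliques with a small side. The other theorems of [1], a union bound and the analyses of four particular tests, are independent of it and are not treated here. Earlier work covered planted cliques under queries [2] and arbitrary planted graphs under full observation [3].

To my knowledge, the only previous proof of Theorem A is the truncated second-moment argument in [1, Section 4.3].

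### What is new

We give a shorter and simpler proof, which yields the following inequality. Here $D$ denotes Kullback–Leibler divergence, with natural logarithms.

**Theorem B.** *For every $n$, every $q\in(0,1)$, every graph $\Gamma$ on at most $n$ vertices, every vertex cover $U$ and every query set $Q$,*

$$
D(P_\Gamma\,\|\,P_H)\le\Lambda(Q).
$$

Besides the Jensen and AM–GM inequalities, we need two textbook facts.

* **Convexity** [4, Theorem 2.7.2]: for a random index $\varphi$, we have $D(\mathbb E\mu^\varphi\,\|\,\mathbb E\nu^\varphi)\le\mathbb E\,D(\mu^\varphi\,\|\,\nu^\varphi)$.
* **Pinsker's inequality** [5, Lemma 2.5]: $d_{\rm TV}(\mu,\nu)\le\sqrt{D(\mu\|\nu)/2}$.

No result from [1] is used.

**Proof of Theorem A from Theorem B.** By the triangle inequality and Pinsker's inequality,

$$
d_{\rm TV}(P_\Gamma,P_0)\le d_{\rm TV}(P_H,P_0)+\sqrt{\Lambda(Q)/2}.
$$

Take the supremum over $|Q|\le\mathsf Q_n$. ∎

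## 2. The proof

The permanent of an $m\times m$ matrix is $\operatorname{per}B=\sum_\pi\prod_iB_{i,\pi(i)}$, where $\pi$ runs over the bijections from rows to columns.

**Lemma.** *If every entry of the $m\times m$ matrix $B$ is at least $1$, then*

$$
\log\frac{\operatorname{per}B}{m!}\le\frac1m\sum_{i,j}(B_{ij}-1).
$$

*Proof.* Write $B_{ij}=1+a_{ij}$, $\rho_i=\sum_ja_{ij}$ and $x=\frac1m\sum_i\rho_i$. A map from a set $I$ of rows to the columns extends to at most $(m-|I|)!$ bijections. Since $a_{ij}\ge0$,

$$
\operatorname{per}B=\sum_{I}\sum_\pi\prod_{i\in I}a_{i,\pi(i)}
\le\sum_I(m-|I|)!\prod_{i\in I}\rho_i
=\int_0^\infty e^{-t}\prod_{i}(t+\rho_i)\,dt,
$$

where the last step uses $k!=\int_0^\infty e^{-t}t^k\,dt$. By AM–GM, the integral is at most

$$
\int_0^\infty e^{-t}(t+x)^m\,dt=e^x\int_x^\infty e^{-s}s^m\,ds\le e^x\,m!.\qquad∎
$$

**Proof of Theorem B.** The case $m=0$ is trivial, so assume $m\ge1$. Add isolated vertices to $W$ until $|W|=m$. This changes neither $P_\Gamma$ nor $\Lambda$.

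To plant $\Gamma$, choose a uniform injection $\varphi:U\to[n]$ and put $O=[n]\setminus\varphi(U)$. Then choose a uniform bijection $\sigma:O\to W$, so that vertex $i\in O$ plays the role of $\sigma(i)$. Planting $H$ uses only $\varphi$. Let $P_\Gamma^\varphi$ and $P_H^\varphi$ be the laws of the answers given $\varphi$. For $i\in[n]$, set

$$
S_i=\{u\in U:\{\varphi(u),i\}\in Q\}.
$$

All expectations below are taken in the model where $\Gamma$ is planted.

*Step 1: the likelihood ratio is a permanent.* Fix $\varphi$ and define the $m\times m$ matrix

$$
L_{iw}=\prod_{u\in S_i\cap N(w)}\frac{Y_{\{\varphi(u),i\}}}{q}\qquad(i\in O,\ w\in W).
$$

Under $P_H^\varphi$ all answers are independent, and those appearing in $L$ are Bernoulli$(q)$. Because $U$ is a vertex cover, planting the rest of $\Gamma$ according to $\sigma$ only forces $Y_{\{\varphi(u),i\}}=1$ for $i\in O$ and $u\in S_i\cap N(\sigma(i))$. The resulting law has density $\prod_{i\in O}L_{i,\sigma(i)}$ with respect to $P_H^\varphi$. Averaging over $\sigma$ gives

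$$
\frac{dP_\Gamma^\varphi}{dP_H^\varphi}=\frac{\operatorname{per}L}{m!}.
$$

*Step 2: replace the matrix by its mean.* Given $(\varphi,\sigma)$, the answers are independent. The factor $Y_{\{\varphi(u),i\}}/q$ has mean $1/q$ if $u\in N(\sigma(i))$, and mean $1$ otherwise. Hence

$$
B_{iw}:=\mathbb E[L_{iw}\mid\varphi,\sigma]=q^{-|S_i\cap N(w)\cap N(\sigma(i))|}\ge1 .
$$

Different rows of $L$ involve disjoint sets of pairs, so they are conditionally independent. Each term of a permanent contains one entry from each row, so $\mathbb E[\operatorname{per}L\mid\varphi,\sigma]=\operatorname{per}B$. Convexity of $D$, Jensen's inequality and the Lemma now give, in this order,

$$
D(P_\Gamma\|P_H)\le\mathbb E\log\frac{\operatorname{per}L}{m!}
\le\mathbb E\log\frac{\operatorname{per}B}{m!}
\le\frac1m\,\mathbb E\sum_{i\in O}\sum_{w\in W}(B_{iw}-1).\tag{1}
$$

*Step 3: take the average.* Given $\varphi$, each $\sigma(i)$ is uniform on $W$. Average over $\sigma$ in (1), and then add the nonnegative terms with $i\notin O$. This gives

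$$
D(P_\Gamma\|P_H)\le\frac1{m^2}\sum_{i=1}^n\sum_{w,w'\in W}\mathbb E\left[q^{-|S_i\cap N(w)\cap N(w')|}-1\right].\tag{2}
$$

A fixed $r$-subset of $U$ lies in $S_i$ exactly when $\varphi$ maps it into the $t_i$ vertices queried with $i$. This has probability $(t_i)_r/(n)_r$. Since $q^{-1}=1+c$, the binomial theorem gives, for every fixed $C\subseteq U$,

$$
\mathbb E\left[q^{-|S_i\cap C|}-1\right]
=\sum_{r=1}^{|U|}c^r\,\mathbb E\binom{|S_i\cap C|}{r}
=\sum_{r=1}^{|U|}c^r\binom{|C|}{r}\frac{(t_i)_r}{(n)_r}.
$$

With $C=N(w)\cap N(w')$, the right side of (2) is therefore exactly $\Lambda(Q)$. ∎

This completes the proof of Theorems A and B.

## 3. Comparison with the original proof, and credit

The proof in [1, Section 4.3] has seven stages.

1. Condition on the position of the cover.
2. Express the conditional $\chi^2$-divergence through the overlap of two independent planted copies.
3. Expand that expression over all subsets of the queried pairs leaving the cover.
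4. Bound the probability that each subset is planted, by counting partial embeddings and estimating falling factorials.
5. Regroup the subsets by outside vertex, to factor the sum and bound it by an exponential.
6. Compute the mean of the exponent.
7. Choose a truncation level, apply Markov's inequality, and split both laws into good and bad parts.

We keep stages 1 and 6, which are Huleihel's. The chain (1) replaces the other five, for two reasons.

First, the unit of the calculation is a whole row, meaning all answers between one outside vertex and the cover. The only combinatorial estimate left is the first inequality in the Lemma. It is an overcount in the spirit of stage 4, but it concerns one permutation and no graph. There is no second planted copy and no sum over edge sets to expand and reassemble.

Second, the logarithm is taken before averaging over the cover. Rare positions of the cover can make the conditional second moment very large, and [1] removes them by truncation. In (1) only the mean of the exponent appears, so nothing needs to be removed.

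The individual tools have precedents.

* Han and Niles-Weed [6] write likelihood ratios of permutation mixtures as permanents and expand them around the all-ones matrix. They compare an exchangeable mixture with its i.i.d. counterpart, and we use none of their estimates.
* Using Jensen's inequality to bound $D$ by the logarithm of a second moment is standard [7, Section 3.1.2]. We apply Jensen conditionally on the entire planting.
* The integral in the Lemma is the classical rook-polynomial device of Riordan, Joni–Rota and Godsil; see [8]. I make no priority claim for the Lemma itself.

The contribution of this paper is the argument (1) and the resulting Theorem B.

## 4. Consequences

None of the following is needed for the proof above.

**A better rate.** As written, the proof in [1] gives $d_{\rm TV}(P_\Gamma,P_H)=O(\Lambda^{1/4})$ as $\Lambda\to0$. Theorem B gives $\sqrt{\Lambda/2}$.

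**Bounded $\Lambda$ rules out strong detection.** The Bretagnolle–Huber inequality [5, Lemma 2.6] states that $1-d_{\rm TV}(\mu,\nu)\ge\frac12e^{-D(\mu\|\nu)}$. Hence

$$
1-d_{\rm TV}(P_\Gamma,P_0)\ge\tfrac12e^{-\Lambda(Q)}-d_{\rm TV}(P_H,P_0).
$$

If the second hypothesis of Theorem A is weakened to $\sup_{|Q|\le\mathsf Q_n}\Lambda(Q)=O(1)$, strong detection is therefore still impossible.

**A bound in terms of the budget alone.** For $1\le r\le n$ we have $(t_i)_r/(n)_r\le t_i/n$. Also $\sum_it_i=2|Q|$. Thus $\zeta_r\le2|Q|/n$, as observed in [1], and the binomial theorem gives

$$
D(P_\Gamma\|P_H)\le\frac{2|Q|}{n\,m^2}\sum_{w,w'\in W}\left(q^{-|N(w)\cap N(w')|}-1\right).
$$

This is a quantitative form of [1, Corollary 1], the version used in that paper's examples.

For instance, take the centres of a star forest with degrees $d_j\ge1$, or the smaller side of $K_{a,b}$ with $a\le b$. In both cases the core is edgeless and $m\ge n/2$. We obtain, respectively,

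$$
D(P_\Gamma\|P_0)\le\frac{8c\,|Q|\sum_jd_j^2}{n^3}
\qquad\text{and}\qquad
D(P_\Gamma\|P_0)\le\frac{8\,|Q|\,b^2\,(q^{-a}-1)}{n^3}.
$$

**Noisy planting.** Suppose that, in both planted models, the planted pairs are edges independently with probability $p$ rather than $1$. Then Theorem B holds with $c=(p-q)^2/(q(1-q))$. To see this, replace each factor $Y/q$ in $L$ by

$$
Y\,\frac pq+(1-Y)\,\frac{1-p}{1-q}.
$$

This factor has mean $1+c$ on a planted pair and mean $1$ on any other pair. The rest of the proof is unchanged, with $1+c$ in place of $q^{-1}$.
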